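\documentclass{article}

\usepackage{latexsym,amsmath,amssymb}

\newcommand{\prf}{\operatorname{prf}}
\newcommand{\ex}{\operatorname{ex}}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{krule}[theorem]{Kernelization Rule}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Linear Kernel for a\\ Minimum Profile Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The profile $\prf(G)$ of a graph $G=(V,E)$ equals the least number of
edges in an interval supergraph of $G$, so it is at least $|V|-1$ when
$G$ is connected. Gutin, Szeider and Yeo proved that deciding whether a
connected graph has profile at most $|V|-1+k$ is fixed-parameter
tractable: two reduction rules lead to a weighted kernel with at most
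$12k+6$ vertices and $13k+5$ edges. We give a short, self-contained
proof of their theorem, including the correctness of the rules, by
working with intervals instead of vertex orderings. For the same rules,
it gives the bounds $10k+8$ and $11k+7$.
\end{abstract}

\section{Introduction}

A problem with input $I$ and parameter $k$ is \emph{fixed-parameter
tractable (FPT)} if some algorithm solves it in time $f(k)|I|^{O(1)}$
for a computable function $f$. A \emph{kernelization} replaces an
instance, in polynomial time, by an equivalent one, the \emph{kernel},
whose size is bounded in terms of $k$.

All graphs below are finite and simple, and a \emph{leaf} is a vertex of
degree~1. We write $N[v]$ for the set formed by $v$ and its neighbors.
An \emph{ordering} $\alpha$ of $G=(V,E)$ numbers the vertices bijectively
by $1,\dots,|V|$. Put
\[
 \prf_\alpha(G)=\sum_{v\in V}\Bigl(\alpha(v)-\min_{u\in N[v]}\alpha(u)\Bigr).
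\]
The \emph{profile} $\prf(G)$ is the least value of this sum, and the
orderings attaining it are \emph{optimal}. By a theorem of
Billionnet~\cite{bil}, $\prf(G)$ is also the least number of edges in an
interval supergraph of $G$. Thus $\prf(G)\ge |E|\ge |V|-1$ for connected
$G$, which led Gutin, Szeider and Yeo~\cite{gsy} to the following problem.
\begin{quote}
  \noindent{\bfseries Profile Above Vertex Guaranteed Value} (PAVGV)\\
  \emph{Instance:} A connected graph $G=(V,E)$.\\
  \emph{Parameter:} An integer $k\ge 1$.\\
  \emph{Question:} Is $\prf(G)\le |V|-1+k$?
\end{quote}

Their main result \cite[Theorem 4.5]{gsy} is that two rules reduce every
yes-instance to a graph with weighted leaves that has at most $12k+6$
vertices and $13k+5$ edges. Hence PAVGV can be solved in time
$O(|V|^2+(12k+6)!)$; see also the survey~\cite{gm}. The proof uses a lower
bound for 2-edge-connected graphs obtained from ear decompositions, a
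theorem on rearranging orderings along bridges, an analysis of chains of
bridgeless components, and three swapping lemmas for leaves. The journal
version~\cite{gsyj} also has an FPT algorithm based on the forbidden
subgraphs of interval graphs.

Later work settled the more general problem in which the bound is
$|E|+k$. Villanger, Heggernes, Paul and Telle~\cite{vhpt} showed that it
is FPT, Cao~\cite{cao} gave a single-exponential algorithm, and Sheng, Bai
and Xiao~\cite{sbx} recently found polynomial kernels (with $O(k^{36})$
vertices in the deterministic case). These results imply that PAVGV is
FPT, but they do not give a linear kernel, and we do not use them.

In this paper we reprove the theorem of~\cite{gsy} with the bounds $10k+8$
and $11k+7$, which are at most the original ones for every $k\ge1$. None
of the tools listed above is needed. The main observation is that, in an
optimal system of intervals for a yes-instance, at most $3k$ intervals
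contain a point that is covered three times. Any other interval belongs
to a leaf, is among the first or last $k+2$ intervals, or belongs to a
vertex that the second rule removes. That rule is justified by pulling
two groups of intervals apart.

The rules, the threshold $k+2$ and the use of weights all come
from~\cite{gsy}. A similar suppression rule was used earlier for linear
arrangements~\cite{grsy}. Our Lemmas~\ref{lem:leaves}
and~\ref{lem:suppress} take the place of Theorems~3.4 and~2.6
of~\cite{gsy}, respectively. Moving intervals to a thinly covered part of
the line, as in Lemma~\ref{lem:leaves}, is a familiar device in interval
completion; see, e.g.,~\cite{cao}.

\section{Preliminary Results}

A \emph{model} $M$ of $G=(V,E)$ assigns to each vertex $v$ a closed real
interval $I_v=[l_v,r_v]$ so that adjacent vertices receive intersecting
intervals. Nonadjacent vertices may receive intersecting intervals too.
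An \emph{overlap} is an unordered pair of distinct vertices whose
intervals intersect, and $c(M)$ is the number of overlaps. A model is
\emph{normal} if its $2|V|$ endpoints are distinct. Lengthening the
intervals slightly makes any model normal without changing its overlaps.
Note that the intervals of a connected subgraph have an interval as their
union.

We include a proof of Billionnet's theorem, since it shows how to pass
between orderings and models.

\begin{theorem}[\cite{bil}]\label{thm:model}
The profile of $G$ is the minimum of $c(M)$ over all models $M$ of $G$.
\end{theorem}
\begin{proof}
Given an ordering $\alpha$, put
$I_v=[\min_{u\in N[v]}\alpha(u),\,\alpha(v)]$. A vertex $u$ preceding $v$
overlaps $v$ exactly when $\alpha(u)\in I_v$. So this is a model with
$\prf_\alpha(G)$ overlaps.

Given a model $M$, let $\alpha$ list the vertices by their right
endpoints, and let $w$ be the first vertex of $N[v]$. Each $u$ with
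$\alpha(w)\le\alpha(u)<\alpha(v)$ satisfies $l_v\le r_w\le r_u\le r_v$, so
it overlaps $v$. Summing over $v$ gives $\prf_\alpha(G)\le c(M)$.
\end{proof}

For a connected graph $G$ and a model $M$ of $G$, define the
\emph{excesses}
\[
 \ex(M)=c(M)-|V|+1,\qquad \ex(G)=\prf(G)-|V|+1=\min_M\ex(M).
\]
Both are nonnegative, and PAVGV asks whether $\ex(G)\le k$. We call $M$
\emph{optimal} if $\ex(M)=\ex(G)$.

\section{Vertices of degree 1}

Let $G$ be a connected graph with at least three vertices, and let $C$ be
its set of non-leaves. Then $G[C]$ is connected and every leaf has its
neighbor in $C$. For $x\in C$, let $w(x)$ be the number of leaves adjacent
to $x$. For a model $M$ of $G[C]$, let $\mu_M(x)\ge1$ be the minimum, over
all points $p\in I_x$, of the number of intervals of $M$ containing $p$.

\begin{lemma}\label{lem:leaves}
With $M$ ranging over the normal models of $G[C]$,
\begin{equation}\label{eq:leaves}
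 \ex(G)=\min_M\Bigl(\ex(M)+\sum_{x\in C}w(x)\bigl(\mu_M(x)-1\bigr)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Restrict a normal optimal model of $G$ to a model $M$ of $G[C]$. The
interval of a leaf at $x$ contains a point of $I_x$, so the leaf overlaps
at least $\mu_M(x)$ vertices of $C$. Hence
$\prf(G)\ge c(M)+\sum_x w(x)\mu_M(x)$.

Conversely, let $M$ be any normal model of $G[C]$. As the intervals are
closed, $\mu_M(x)$ is attained on an open segment of $I_x$ containing no
endpoint. Put short intervals for the leaves at $x$ next to each other in
this segment, keeping the intervals of all leaves of $G$ pairwise
disjoint. This gives a model of $G$ with exactly
$c(M)+\sum_x w(x)\mu_M(x)$ overlaps. Subtracting
$|V(G)|-1=|C|-1+\sum_x w(x)$ yields (\ref{eq:leaves}).
\end{proof}

Sorting the last model by right endpoints, for a minimizing $M$, gives an
optimal ordering in which the leaves at each vertex are consecutive and
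precede that vertex. So the leaves at a vertex can be handled as a single
object.

\section{Kernelization}

As in~\cite{gsy}, weights serve to record numbers of leaves. A
\emph{weighted graph} $F$ is a connected graph with positive integer
vertex weights $\rho(v)$, where only leaves may have weight above~1. (If
$F$ is a single edge, one of its ends must have weight~1.) It represents
the graph $F^u$ in which each leaf $v$ is replaced by $\rho(v)$ leaves
with the same neighbor. We put $\rho(F)=|V(F^u)|$ and
$\prf(F)=\prf(F^u)$.

\begin{krule}\label{rule:merge}
If a vertex of $F$ is adjacent to two or more leaves, replace them by one
leaf that carries their total weight.
\end{krule}

This rule does not change $F^u$, so it preserves $\rho(F)$ and $\prf(F)$.

A vertex $v$ of a connected unweighted graph $G$ is
\emph{$k$-suppressible} if $V(G)\setminus\{v\}$ can be partitioned into
sets $X$, $Y$ and $L$ such that
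\begin{itemize}
\item[(a)] $G[X]$ and $G[Y]$ are components of $G-v$, each with at least
$k+2$ vertices;
\item[(b)] $v$ has exactly one neighbor $x\in X$ and exactly one neighbor
$y\in Y$;
\item[(c)] $L$ is a possibly empty set of leaves adjacent to $v$.
\end{itemize}
To \emph{suppress} $v$ is to delete $\{v\}\cup L$ and add the edge $xy$.

\begin{krule}\label{rule:suppress}
If a vertex $v$ of $F$ is $k$-suppressible in $F^u$, delete $v$ and its
leaves from $F$ and join its two other neighbors.
\end{krule}

The effect on $F^u$ is to suppress $v$. When Rule~\ref{rule:merge} does
not apply, $v$ has degree 2 or 3 in $F$, and this is the second rule
of~\cite{gsy}. (We measure the sides of a bridge in $F^u$, so an edge to a
leaf never counts as a bridge with two large sides.) The next lemma shows
that the rule is correct.

\begin{lemma}\label{lem:suppress}
Let $G'$ arise from a connected graph $G$ by suppressing a
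$k$-suppressible vertex $v$. Then $\ex(G')\le\ex(G)$. If $\ex(G')\le k$,
then equality holds, and an optimal model of $G'$ can be turned into one
of $G$ in polynomial time.
\end{lemma}
\begin{proof}
Contracting an edge does not increase the excess: replacing the intervals
of its ends by their union loses one vertex and at least one overlap.
Since $G'$ arises by contracting $vx$ and the edges from $v$ to $L$, we
have $\ex(G')\le\ex(G)$.

Now let $M$ be an optimal model of $G'$, and suppose that $\ex(M)\le k$.
Call an overlap \emph{mixed} if it has one vertex in $X$ and one in $Y$,
and let $q$ be the number of mixed overlaps. Since $G[X]$ and $G[Y]$ are
connected, $c(M)\ge(|X|-1)+(|Y|-1)+q$. Hence $q\le k+1$.

The unions $U_X=\bigcup_{u\in X}I_u$ and $U_Y=\bigcup_{u\in Y}I_u$ are
intervals. If $U_X\subseteq U_Y$, then every vertex of $X$ is in a mixed
overlap, so $q\ge|X|\ge k+2$, which is false. Likewise
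$U_Y\not\subseteq U_X$. After reflecting the line if necessary, we may
therefore assume that $U_X$ both starts and ends before $U_Y$ does. Choose
$p\in I_x\cap I_y$ and put
\[
 A=\{u\in X: l_u>p\},\qquad B=\{u\in Y: r_u<p\}.
\]
The intervals of $A$ lie inside $U_Y$ and those of $B$ lie inside $U_X$,
so every vertex of $A\cup B$ is in a mixed overlap. No mixed overlap
contains two such vertices, because $p$ separates $A$ from $B$, and the
mixed overlap $xy$ contains none. Thus
\begin{equation}\label{eq:mixed}
 q\ge|A|+|B|+1.
\end{equation}

Translate all intervals of $Y$ to the right until a gap opens between
$U_X$ and $U_Y$. Put $I_v$ inside the gap, and put pairwise disjoint
intervals for $L$ in the interior of $I_v$. Extend $I_x$ to the right up
to $l_v$, and extend $I_y$ to the left down to $r_v$. This is a model of
$G$. The $q$ mixed overlaps have disappeared. Every new overlap joins $x$
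to a vertex of $A$, or $y$ to a vertex of $B$, or is one of the $|L|+2$
edges at $v$. By (\ref{eq:mixed}), the number of overlaps has grown by at
most
\[
 |A|+|B|+|L|+2-q\le|L|+1,
\]
which is the number of added vertices. So the new model has excess at
most $\ex(G')$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $G$ be a connected graph with $\ex(G)\le k$ and with no
$k$-suppressible vertex. Then $G$ has at most $5k+4$ non-leaves.
\end{lemma}
\begin{proof}
Fix a normal optimal model. For a vertex $u$, let $K_u$ be the set of
vertices whose intervals contain $l_u$. Counting each overlap at the later
of its two left endpoints gives $\prf(G)=\sum_u(|K_u|-1)$. The vertex $s$
with the smallest left endpoint has $|K_s|=1$. Every other vertex $u$ has
$|K_u|\ge2$, since $G$ is connected. Therefore
\[
 \sum_{u\ne s}(|K_u|-2)=\ex(G)\le k,
\]
and all terms of the sum are nonnegative. Mark the vertices of every set
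$K_u$ with $|K_u|\ge3$. Such a set satisfies $|K_u|\le3(|K_u|-2)$, so at
most $3k$ vertices are marked. Mark also the $k+2$ vertices with the
smallest left endpoints and the $k+2$ vertices with the largest right
endpoints (all vertices, if there are fewer than $k+2$). At most $5k+4$
vertices are now marked.

Suppose that $v$ is an unmarked non-leaf. Three intervals with a common
point all contain the largest of their left endpoints, so their vertices
are marked. Hence
\begin{equation}\label{eq:thin}
 \mbox{no point of $I_v$ lies in two other intervals.}
\end{equation}
Let $X=\{u:l_u<l_v\}$ and $Y=\{u:r_u>r_v\}$, and let $L$ consist of the
remaining vertices other than $v$. As $v$ is unmarked,
$|X|,|Y|\ge k+2$. If some $u$ belonged to $X\cap Y$, then
$I_v\subseteq I_u$, and by (\ref{eq:thin}) the only neighbor of $v$ would
be $u$. So $X$ and $Y$ are disjoint.

We now apply (\ref{eq:thin}) three more times. An interval of $L$ lies
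inside $I_v$, so it meets no other interval; thus $L$ consists of leaves
adjacent to $v$. A point common to an interval of $X$ and an interval of
$Y$ would lie in $I_v$, so no edge joins $X$ and $Y$. An interval of $X$
that meets $I_v$ contains $l_v$, so $v$ has at most one neighbor in $X$,
and by symmetry at most one in $Y$.

Since $G$ is connected, every component of $G[X]$ or $G[Y]$ contains a
neighbor of $v$. Hence both graphs are connected, and each contains
exactly one neighbor of $v$. So $v$ is $k$-suppressible, a contradiction.
Thus every non-leaf is marked.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and let $F$ be a weighted graph with $n$
vertices, $m$ edges and $\prf(F)\le\rho(F)-1+k$. If neither
Rule~\ref{rule:merge} nor Rule~\ref{rule:suppress} applies to $F$, then
\[
 n\le10k+8\le12k+6\qquad\mbox{and}\qquad m\le11k+7\le13k+5.
\]
\end{theorem}
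\begin{proof}
We may assume that $n\ge3$. Then $F$ and $F^u$ have the same non-leaves,
and by Lemma~\ref{lem:count} there are at most $5k+4$ of them. Every leaf
of $F$ is adjacent to one of these, and no two leaves share a neighbor.
Hence $n\le10k+8$. Passing from $F$ to $F^u$ adds equally many vertices
and edges, so
\[
 m-n=|E(F^u)|-\rho(F)\le\prf(F)-\rho(F)\le k-1,
\]
and $m\le11k+7$.
\end{proof}

\begin{corollary}
PAVGV has a weighted kernel with at most $10k+8$ vertices and $11k+7$
edges, and it can be solved in time $O(|V|^2+(10k+8)!)$. In particular, it
is FPT.
\end{corollary}
\begin{proof}
Accept if $|V|\le2$, and reject if $|E|>|V|-1+k$. Otherwise suppress
$k$-suppressible vertices for as long as possible. By
Lemma~\ref{lem:suppress}, this preserves the answer. One depth-first
search finds all bridges and the sizes of their sides, and hence a
$k$-suppressible vertex if there is one. So this stage takes time
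$O(|V|(|V|+k))=O(|V|^2+k^2)$.

Let $t$ be the number of remaining non-leaves. If $t>5k+4$, reject by
Lemma~\ref{lem:count}. Otherwise apply Rule~\ref{rule:merge} exhaustively.
The result has at most $2t\le10k+8$ vertices. It has at most $11k+7$
edges, since neither rule changes the difference between the numbers of
edges and vertices.

To solve this kernel, evaluate (\ref{eq:leaves}). The expression being
minimized depends only on the order of the $2t$ endpoints. There are
$(2t)!/2^t$ orders in which each left endpoint precedes its right
endpoint. For each of them, $O(t^2)$ arithmetic operations suffice to test
whether it is a model and to compute its value. The total is $O((2t)!)$.
\end{proof}

\begin{remark}\rm
For a yes-instance, the constructions in Lemma~\ref{lem:leaves},
Lemma~\ref{lem:suppress} and Theorem~\ref{thm:model} turn a minimizer of
(\ref{eq:leaves}) into an optimal ordering of the input graph in
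polynomial time. Also, all terms in (\ref{eq:leaves}) are nonnegative
integers, so lowering every weight above $k+1$ to $k+1$ does not change
the answer. The kernel can then be written with $O(k\log k)$ bits.
\end{remark}

\begin{remark}\rm
The bound of Lemma~\ref{lem:count} is within 2 of the best possible. Take
$k$ disjoint triangles $a_ib_ic_i$, add the edges $c_ia_{i+1}$ for $i<k$,
and attach a pendant path with $k+2$ new vertices to each of $a_1$ and
$c_k$. This is an interval graph with excess $k$, no $k$-suppressible
vertex and $5k+2$ non-leaves.
\end{remark}

\begin{thebibliography}{9}

\bibitem{bil} A. Billionnet, On interval graphs and matrix profiles.
{\em RAIRO Rech. Op\'er.} 20 (1986), 245--256.

\bibitem{cao} Y. Cao, Linear recognition of almost interval graphs. In
{\em Proc. SODA 2016}; arXiv:1403.1515.

\bibitem{gm} G. Gutin and M. Mnich, A survey on graph problems
parameterized above and below guaranteed values. arXiv:2207.12278.

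\bibitem{grsy} G. Gutin, A. Rafiey, S. Szeider and A. Yeo, The linear
arrangement problem parameterized above guaranteed value. {\em Theory
Comput. Syst.} 41 (2007), 521--538; arXiv:cs/0511030.

\bibitem{gsy} G. Gutin, S. Szeider and A. Yeo, Fixed-parameter complexity
of minimum profile problems. arXiv:cs/0604095 (2006). Theorem numbers
refer to this version.

\bibitem{gsyj} G. Gutin, S. Szeider and A. Yeo, Fixed-parameter complexity
of minimum profile problems. {\em Algorithmica} 52 (2008), 133--152.

\bibitem{sbx} Z. Sheng, T. Bai and M. Xiao, Polynomial kernels for
interval completion. arXiv:2610.10319 (2026).

\bibitem{vhpt} Y. Villanger, P. Heggernes, C. Paul and J. A. Telle,
Interval completion is fixed parameter tractable. {\em SIAM J. Comput.} 38
(2009), 2007--2020.

\end{thebibliography}

\end{document}
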